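\documentclass{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Visibility and Contact Representations on the Rectangular Flat Torus and Klein Bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Biedl proved that every loopless graph on the torus or Klein bottle has a visibility representation on the rectangular flat version of its surface. She conjectured analogous results for tessellation and grid contact representations on the torus, and left open whether linear run-time is possible. We characterize the graphs drawn on the rectangular flat torus that can be deformed into a representation of each of these three kinds. Both conjectures hold when the contacts represent a simple graph, and both fail when repeated incidences must be represented. On both surfaces, we construct in linear time visibility representations of loopless graphs, grid contact representations of simple bipartite graphs, and tessellation representations of maps.
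\end{abstract}

\section{Introduction}

A visibility representation shows the vertices of a graph as horizontal segments and the edges as vertical lines of sight between them. Such representations are well understood in the plane \cite{RT86,TT86,Wis85} and on the cylinder \cite{TT91}. Mohar and Rosenstiehl \cite{MR98} constructed them on the torus, together with the related tessellation and grid contact representations, but their flat torus is in general a slanted parallelogram.

The starting point of this paper is the theorem of Biedl \cite{Bie22} that, for visibility representations of loopless graphs, the parallelogram can be taken to be a rectangle. Her construction also works on the Klein bottle and takes $O(n^{1.5})$ time. She conjectured that a rectangle suffices for tessellation and grid contact representations as well, and left linear run-time as an open problem.

We give an exact criterion, and it applies even when the fundamental rectangle is prescribed. Consider a graph drawn on the rectangular flat torus $\T$. A cycle has \emph{class} $(p,q)$ if it winds $p$ times horizontally and $q$ times vertically. A representation \emph{realizes} the drawing if it is isotopic to it. In a grid contact representation, white vertices become horizontal segments and black vertices become vertical ones. (Section~\ref{sec:back} has the full definitions.)

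\begin{theorem}\label{thm:main}
Let $B$ be a bipartite graph drawn on $\T$, possibly with parallel edges. The drawing is realized by a grid contact representation if and only if
\begin{description}
\item[(C1)] every cycle of class $(p,q)$ has at least $2(|p|+|q|)$ edges, and
\item[(C2)] no 2-cycle is contractible, no white vertex is on two 2-cycles of class $\pm(1,0)$, and no black vertex is on two 2-cycles of class $\pm(0,1)$.
\end{description}
\end{theorem}

Tessellation representations are the special case in which $B$ is an angle graph. For visibility representations we obtain the following sharp form of Biedl's theorem.

\begin{theorem}\label{thm:vis}
Let $G$ be a graph drawn on $\T$, possibly with loops.
\begin{enumerate}
\item[(a)] The drawing is realized by a visibility representation if and only if every loop has class $\pm(0,1)$ and every cycle of class $(p,q)$ has at least $|p|+|q|$ edges.
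\item[(b)] $G$ has an embedding-preserving visibility representation on $\T$ if and only if its loops are non-contractible and, up to direction, pairwise homotopic.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:klein} gives criteria for the Klein bottle. Our algorithmic result covers both surfaces. It answers the run-time question and proves the conjectures in the sense explained in Section~\ref{sec:other}.

\begin{theorem}\label{thm:lin}
For graphs embedded on the torus or the Klein bottle, the following embedding-preserving representations exist on the rectangular flat surface. Given a cellular embedding, they can be found in linear time.
\begin{enumerate}
\item[(a)] A grid contact representation of any simple bipartite graph.
\item[(b)] A tessellation representation of any map.
\item[(c)] A visibility representation of any loopless graph.
\end{enumerate}
\end{theorem}

Earlier constructions reduce the graph to a single vertex \cite{MR98}, or cut it open and align a system of paths \cite{Bie22}. We instead use the correspondence between electrical currents and rectangle tilings of Brooks, Smith, Stone and Tutte \cite{BSST40}; see \cite{DS11,Ken98} for extensions, including periodic tilings. The slant of the torus depends continuously on the conductances, and we make it vanish. The main difficulty is that some rectangles may collapse at that moment, and (C2) is what allows us to repair this. We control the slant with two directed cycles that wind in opposite horizontal directions. Biedl, Kindermann and Klawitter \cite{BKK25} use such pairs of cycles for toroidal rectangular duals. In their setting the orientation is part of the input, whereas here the task is to find it.

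\section{Background}\label{sec:back}

Graphs may have loops and parallel edges. A \emph{cycle} repeats no vertex and may have just one or two edges. An embedding is \emph{cellular} if all faces are open discs. A cellular graph with $n$ vertices and $m$ edges on the torus or Klein bottle has $m-n$ faces. It is a \emph{map} if every face is bounded by a cycle; maps are loopless and 2-connected. Algorithms receive a cellular embedding as a (signed) rotation system.

Since side lengths do not matter, the \emph{rectangular flat torus} is $\T=\R^2/\Z^2$. The \emph{rectangular flat Klein bottle} $\K$ is the quotient of $\R^2$ by the group generated by $(x,y)\mapsto(x+1,y)$ and $(x,y)\mapsto(-x,y+1)$. For a walk $W$, let $q(W)$ be the signed number of upward crossings with the horizontal side of the unit square. On $\T$, define $p(W)$ likewise by rightward crossings with the vertical side.

We use some standard facts about $\T$. The class of a cycle is zero or primitive. Cycles of classes $(p,q)$ and $(p',q')$ share at least $|pq'-p'q|$ vertices, and their union is cellular if this number is non-zero. A \emph{change of coordinates} is a homeomorphism of $\T$; these induce all of $GL_2(\Z)$ on the classes.

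A \emph{visibility representation} has disjoint horizontal segments for the vertices and non-overlapping vertical segments for the edges. Each edge-segment ends on the segments of its endpoints and meets no vertex-segment elsewhere.

A \emph{grid contact representation} of a bipartite graph has a horizontal segment for each white vertex and a vertical segment for each black vertex. The interiors of the segments are embedded and pairwise disjoint. An end of a segment either meets nothing else, or lies in the interior of a perpendicular segment and forms a \emph{contact} with it. The contacts correspond bijectively to the edges. After a small perturbation, we may assume that parallel segments lie on different rows or columns.

Either kind of representation yields a drawing of the graph when each vertex is contracted to a point. (In a contact representation, a short piece at each contact serves as the edge.) The representation \emph{realizes} every drawing isotopic to this one. It is \emph{embedding-preserving} if it realizes the image of the given drawing under some homeomorphism.

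The \emph{angle graph} $Q(G)$ of a cellular graph $G$ has the vertices of $G$ as white vertices, the faces of $G$ as black vertices, and one edge for every angle of $G$. It is simple if and only if $G$ is a map. It is a \emph{quadrangulation}, i.e., a cellular bipartite graph whose faces have length four. Conversely, every quadrangulation equals $Q(G)$, where $G$ joins the two white corners of each face. A \emph{tessellation representation} of $G$ is a grid contact representation of $Q(G)$ that preserves the embedding.

For a subgraph $H$ of $G$, a \emph{bridge} is either an edge outside $H$ with both ends in $H$, or a component of $G-V(H)$ together with its edges to $H$. Its vertices in $H$ are its \emph{attachments}. An \emph{ear} of $H$ is a path or cycle that starts and ends in $H$ and otherwise avoids $H$. It is \emph{open} if its ends differ.

\section{Creating the Representations}

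Our central notion is the following. Given \emph{heights} $y:V(G)\to\R$, the \emph{rise} of an edge $e$ traversed from $u$ to $v$ is
\[ h(e)=y(v)-y(u)+q(e). \]
The rises along a closed walk $W$ sum to $q(W)$. We direct each edge of non-zero rise so that its rise is positive. Heights are \emph{good} for a subgraph if none of its edges has rise zero and it is strongly connected. On $\T$, a \emph{seed} consists of heights and two directed cycles $Z_+,Z_-$ with $p(Z_+)>0>p(Z_-)$. Directed cycles have $q>0$, so $Z_+\cup Z_-$ is cellular, and the heights are good for it. We extend $p$ and $q$ linearly to circulations $w$. Flow conservation gives $q(w)=\sum_e w(e)h(e)$ for any heights.

The plan is as follows. After proving necessity (Section~\ref{sec:nec}), we reduce to angle graphs (Section~\ref{sec:quad}). Good heights that contain a seed give a tessellation (Section~\ref{sec:tile}), and a seed can be extended to such heights (Section~\ref{sec:grow}). It then remains to find a seed. We do this for a prescribed rectangle in Section~\ref{sec:seed}, and in linear time for a suitably chosen rectangle in Section~\ref{sec:time}.

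\subsection{Necessary Conditions}\label{sec:nec}

\begin{lemma}\label{lem:nec}
A drawing on $\T$ that is realized by a grid contact representation satisfies (C1) and (C2). Moreover, every 2-cycle uses both ends of one of its two segments.
\end{lemma}
\begin{proof}
Segments have length at most 1. Consider a 2-cycle of class $(p,q)$ with horizontal segment $s$ and vertical segment $s'$. In the plane, a lift of $s$ touches two different lifts of $s'$, and these differ by the translation $\pm(p,q)$. Hence $(p,q)\ne(0,0)$ and $|p|,|q|\le1$. If $|p|=1$ then both contacts are ends of $s$, and if $|q|=1$ then both are ends of $s'$. A contact is an end of only one of its two segments, so exactly one of these alternatives holds. This proves all claims about 2-cycles.

Now take a cycle with $2k\ge4$ edges and class $(p,q)$, and let parallel segments lie on different rows and columns. The parts of the segments between consecutive contacts of the cycle form a closed curve. It has $k$ horizontal and $k$ vertical pieces, each shorter than 1. Among the pairs of a horizontal and a vertical piece, $k(k-2)$ are non-adjacent.

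The curve crosses the column of a vertical piece algebraically $p$ times, and the piece itself accounts for at most one crossing. So at least $|p|-1$ non-adjacent horizontal pieces cross this column. Symmetrically, at least $|q|-1$ non-adjacent vertical pieces cross the row of each horizontal piece. No pair is counted in both ways, since its two pieces would cross. Thus $k(|p|-1)+k(|q|-1)\le k(k-2)$, that is, $|p|+|q|\le k$. \qed
\end{proof}

\subsection{Making the Graph a Quadrangulation}\label{sec:quad}

Deleting segments from a grid contact representation gives a representation of an induced subgraph. So the next lemma lets us restrict attention to angle graphs.

\begin{lemma}\label{lem:quad}
(a) A bipartite graph $B$ drawn on $\T$ that satisfies (C1) and (C2) is an induced subgraph of a quadrangulation that satisfies both.

(b) A simple bipartite graph $B$ drawn on $\T$ or $\K$ is an induced subgraph of a simple quadrangulation. If $B$ is cellular, this can be found in linear time.
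\end{lemma}
\begin{proof}
Add paths of the correct parity, one at a time, until $B$ is cellular. Each path creates finitely many cycles, whose classes do not depend on its length. So sufficiently long paths maintain (C1) and create no 2-cycle.

Now every face has some length $2k\ge4$. Insert into it concentric cycles of length $2k$, one cycle for (b) and $k$ cycles for (a). Join the corners of the face to the outermost cycle, and each cycle to the next, by non-crossing matchings. Join a central vertex to every second vertex of the innermost cycle. The result is a quadrangulation without new 2-cycles, which proves (b).

For (a), consider a path through the new part of a face, between two corners. If it avoids the central vertex, it projects to a boundary walk that is no longer. Otherwise its length exceeds $k$, and again some boundary walk between the same corners is no longer. So every new cycle is homotopic to an old closed walk of at most the same length. By the triangle inequality, (C1) extends from cycles to closed walks, and hence it is maintained. \qed
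\end{proof}

\subsection{From Heights to Rectangles}\label{sec:tile}

Let all edges of a drawn graph be directed. An angle is \emph{lateral} if one of its edges enters the vertex and the other leaves it, and \emph{extremal} otherwise. Counting the two kinds of angles is a familiar tool for bipolar orientations \cite{RT86,TT86} and discrete one-forms \cite{GGT06}.

\begin{lemma}\label{lem:tile}
Let $G$ be cellular on $\T$ or $\K$, with good heights. On $\T$, assume that they contain a seed. Then the drawing of $Q(G)$ is realized by a grid contact representation.
\end{lemma}
\begin{proof}
Every edge lies on a directed cycle. Summing such cycles gives a circulation $w$ that is positive on all edges. On $\T$, add a non-negative multiple of $Z_+$ or $Z_-$ to achieve $p(w)=0$. Scale $w$ so that $q(w)=\sum_e w(e)h(e)=1$.

Lift $G$ to the plane, and lift $y$ so that rises become differences of heights. By flow conservation there is a function $x$ on the lifted faces such that $x(f')-x(f)=w(e)$ whenever $f$ and $f'$ are the faces to the left and right of $e$. The translation by $(1,0)$ increases $x$ by $q(w)=1$. On $\T$, the translation by $(0,1)$ changes $x$ by $-p(w)=0$. On $\K$, the glide reflection exchanges left and right, so it sends $x$ to $t-x$ for a constant $t$; we shift $x$ to make $t=0$. Thus the deck transformations act on the coordinates $(x,y)$ exactly as they act on $\R^2$.

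Every vertex has at least two lateral angles. Every face has at least two extremal angles, because the rises around it sum to zero. As there are $n$ vertices, $m-n$ faces and $2m$ angles, equality holds throughout. So the incoming and the outgoing edges at a vertex form two intervals, separated by a left and a right face. Also, each face is bounded by two directed paths from a source to a sink.

For a lifted vertex $v$, let $s(v)$ be the horizontal segment at height $y(v)$ between the $x$-values of its left and right faces. For a lifted face $f$, let $s(f)$ be the vertical segment at $x(f)$ between the heights of its source and sink. For a lifted edge $e$, let $R(e)$ be the $w(e)\times h(e)$ rectangle spanned by the $x$-values of its faces and the heights of its ends.

The bottom sides of the rectangles of the edges leaving $v$ partition $s(v)$, and so do the top sides for the edges entering $v$. The same holds on the two sides of $s(f)$. Hence all generic points of the plane lie in the same number of rectangles. This number is 1, since the area per fundamental domain is $\sum_e w(e)h(e)=1$. So the rectangles tile the plane, and parallel segments do not overlap.

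A lateral angle between $v$ and $f$ gives a point that is an end of $s(v)$ and interior to $s(f)$. An extremal angle gives an end of $s(f)$ that is interior to $s(v)$. Every end of every segment arises exactly once in this way. Conversely, if $s(v)$ and $s(f)$ share a point, then some quadrant at this point is bordered by both. The unique rectangle that covers this quadrant locally belongs to an edge incident to both $v$ and $f$, so the point comes from an angle.

We therefore have a grid contact representation of $Q(G)$ whose faces are the rectangles. The resulting homeomorphism between the two drawings has a lift that commutes with the deck transformations. So it is homotopic, and hence isotopic, to the identity. \qed
\end{proof}

\subsection{Growing a Seed}\label{sec:grow}

We extend heights ear by ear, as one does for $st$-orders \cite{ET76}.

\begin{lemma}\label{lem:ear}
Let $H$ have good heights, and let $P$ be an ear of $H$ that is open or has $q(P)\neq0$. Then $H\cup P$ has good heights that direct $H$ in the same way.
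\end{lemma}
\begin{proof}
Perturb the heights of $H$ so that they are distinct modulo 1. The total rise of $P$ is determined by its ends and $q(P)$, and it is non-zero. Traverse $P$ in the direction that makes it positive. Choose the new heights so that all edges but the last have tiny positive rises. Then $P$ is directed, and $H\cup P$ is strongly connected. \qed
\end{proof}

\begin{lemma}\label{lem:pend}
Let $G$ be cellular on $\T$, and let $Q(G)$ satisfy (C2). Let $X$ be a connected subgraph with at least one edge, all of whose cycles have $q=0$. Then at least two vertices of $X$ are incident to edges outside $X$.
\end{lemma}
\begin{proof}
Suppose not, and lift $G$ to the infinite cylinder $\R^2/(\Z\times\{0\})$. The lifted graph is connected and infinite. It contains a finite copy $\tilde X$ of $X$ that meets the other edges in exactly one vertex $z$. Call an angle at $z$ \emph{mixed} if exactly one of its two edges is in $\tilde X$.

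The boundary walk of a face can enter or leave $\tilde X$ only at a mixed angle. So each mixed angle shares its face with another one, and the two project to a 2-cycle of $Q(G)$ with $q=0$. By (C2) there are exactly two mixed angles, and their 2-cycle has class $\pm(1,0)$.

This 2-cycle cuts the cylinder into two unbounded halves and meets the lifted graph only in $z$. In one half, all edges at $z$ belong to $\tilde X$. By connectivity, all of the infinitely many edges in that half belong to $\tilde X$, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:grow}
Let $G$ be cellular on $\T$, and let $Q(G)$ satisfy (C2). If $G$ has a seed, then it has good heights that contain a seed.
\end{lemma}
\begin{proof}
Start with the cellular subgraph $H=Z_+\cup Z_-$. While $H\ne G$, take a bridge of $H$. If it has two attachments, it contains an open ear. Otherwise it contains a cycle with $q\ne0$ by Lemma~\ref{lem:pend}. This cycle must meet $H$, because the faces of $H$ are discs, so it is an ear. In either case add the ear using Lemma~\ref{lem:ear}. \qed
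\end{proof}

\subsection{Finding a Seed}\label{sec:seed}

The next lemma is a special case of Schrijver's theorem on circuits of prescribed homotopy \cite{Sch91}. We include a short proof.

\begin{lemma}\label{lem:diag}
Let $G$ be cellular on $\T$. If $Q(G)$ satisfies (C1), then $G$ has cycles of classes $(1,1)$ and $(-1,1)$.
\end{lemma}
\begin{proof}
Let $L$ be $p-q$ or $p+q$. Give each edge $e$ of $Q(G)$, in each direction, the weight $1-2L(e)$. By (C1) there is no negative cycle. Let $d$ be the distance from a fixed white vertex, and for $e$ traversed from $u$ to $v$ put $\delta(e)=d(v)-d(u)+2L(e)$. Then $\delta(e)\le1$, reversing $e$ negates $\delta(e)$, and $\delta(e)$ is odd because all weights are. Hence $\delta(e)=\pm1$.

In the plane, $\delta$ is the difference of a function $\pi$ on the lifted vertices and faces of $G$. A translation $t\in\Z^2$ increases $\pi$ by $2L(t)$. Let the flow on an edge of $G$ be half the difference of $\pi$ between its right and left faces. This is a circulation, and its class is non-zero since $\pi$ is not periodic. So its support contains a cycle of non-zero class.

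On an edge with non-zero flow, $\pi$ differs by 2 between the two faces, so both ends have the intermediate value. Thus $\pi$ is constant along a lift of the cycle, and $L$ vanishes on its class. The claim follows because this class is primitive. \qed
\end{proof}

\begin{lemma}\label{lem:seed}
Let $G$ be cellular on $\T$. If $Q(G)$ satisfies (C1) and (C2), then $G$ has a seed.
\end{lemma}
\begin{proof}
\emph{Removing the slant.} For conductances $c(e)>0$, choose heights that minimize $\sum_e c(e)h(e)^2$. The rises are unique and depend continuously on $c$. By minimality, $w(e)=c(e)h(e)$ is a circulation.

Let $Z$ be a cycle of class $(\pm1,1)$ from Lemma~\ref{lem:diag}. Put $c=1$ on $Z$ and $c=\eps$ elsewhere. The minimum stays bounded as $\eps\to0$, so $w=O(\sqrt\eps)$ outside $Z$. The values of $w=h$ along $Z$ therefore agree up to $O(\sqrt\eps)$, and they sum to 1. Hence $p(w)\to\pm1/|Z|$. So $p(w)$ takes both signs, and by continuity we can fix conductances with $p(w)=0$.

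Let $H$ be formed by the edges of non-zero rise. Then $w$ is positive on $H$ and zero elsewhere, so all components of $H$ are strongly connected. Suppose that $H$ contains a cycle $Z$, not necessarily directed, with $p(Z)\ne0$. For small $\eps$, the circulations $w\pm\eps Z$ are positive on $H$ and have $p$-values of opposite signs. Decomposing them into directed cycles gives a seed. So assume from now on that all cycles of $H$ have $p=0$. In particular, $H$ is not cellular.

\smallskip\noindent\emph{The gaps of $H$.} Let $H$ have $n'$ vertices, $m'$ edges and $d$ faces that are discs. Each vertex has at least two lateral angles and each disc has at least two extremal angles, so $m'\ge n'+d$. By Euler's formula, the Euler characteristics of the other faces sum to $m'-n'-d$, and none of them is positive. It follows that $m'=n'+d$, and that the other faces are annuli without extremal angles. We call them \emph{gaps}.

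Each boundary walk of a gap is thus directed. It has $q>0$ and $p=0$ and bounds an annulus, so it has class $(0,1)$. It repeats no vertex, since otherwise it would split into two directed closed walks and have $q\geq 2$. Number the gaps cyclically from left to right as $A_1,\dots,A_k$, where $k\ge1$. Between two consecutive gaps lies one component of $H$ with its disc faces.

\smallskip\noindent\emph{Crossing the gaps.} Fix a gap and lift it to an infinite strip. Heights increase strictly along both boundary lines, while all edges inside have rise zero. So a lifted bridge of $H$ in the strip has constant height, and at most one attachment on each line. By Lemma~\ref{lem:pend} it has one on each line, and these are different vertices of $G$. A path in the bridge between them is called a \emph{rung}. Every gap contains a bridge, as $G$ is cellular.

We claim that each gap has two rungs whose heights differ modulo 1. Otherwise all its bridges have the same two attachments $l\ne r$. In the strip, the bridges at one height form a connected set that joins the two boundary lines. The region between two consecutive such sets is a single face of $G$. It is incident to two consecutive lifts of $l$ and to two consecutive lifts of $r$. So this face is on two 2-cycles of class $\pm(0,1)$ in $Q(G)$, contradicting (C2).

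In each gap choose two such rungs, and direct one rightward and the other leftward. Suppose that the chosen rungs contain a directed cycle. It stays at one height modulo 1, so it uses at most one rung per gap. Hence it consists of all rightward rungs or of all leftward rungs. For $k=1$ this is impossible, as a rung has distinct ends. For $k\ge2$, if all rightward rungs or all leftward rungs have the same height, exchange the roles of the two rungs in $A_1$. Afterwards the rungs in $A_1$ and $A_2$ have different heights in both families. So we may assume that the chosen rungs form an acyclic digraph.

Add to the heights a small multiple of a topological numbering of this digraph. The directions in $H$ are unchanged, and every chosen rung now rises in its assigned direction. Since the components of $H$ are strongly connected, the rightward rungs extend to a directed closed walk with $p=1$. The leftward rungs extend to one with $p=-1$. These walks contain the two cycles of a seed. \qed
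\end{proof}

\subsection{Putting It All Together}

\begin{proof}[of Theorem~\ref{thm:main}]
Necessity is Lemma~\ref{lem:nec}. For sufficiency, Lemma~\ref{lem:quad} lets us assume that $B=Q(G)$. Now apply Lemmas~\ref{lem:seed}, \ref{lem:grow} and~\ref{lem:tile} in this order. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:vis}]
(a) Color the vertices of $G$ white and subdivide every edge with a black vertex to obtain $B$. Then (C1) for $B$ is the stated inequality for $G$, and the 2-cycles of $B$ are the loops of $G$.

In a visibility representation every loop has class $\pm(0,1)$. Lengthening the vertex-segments slightly gives a grid contact representation of $B$, so (C1) holds. Conversely, the two conditions imply (C1) and (C2) for $B$. Take a representation from Theorem~\ref{thm:main} whose parallel segments lie on different rows and columns. Trim each black segment to the part between its two contacts. This part has positive length, since the contacts lie on different rows or come from a loop of class $\pm(0,1)$. The result is a visibility representation of $G$.

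(b) Necessity follows from (a). The loopless case is Biedl's theorem \cite{Bie22}, and also Theorem~\ref{thm:lin}(c). So let $G$ have a loop, and choose coordinates in which all loops have class $\pm(0,1)$. A cycle shares at most one vertex with a loop, so it has $|p|\le1$. Cycles with $p=0$ satisfy the inequality in (a).

Consider a cycle of class $(1,q)$ with $k\ge2$ edges. After the change of coordinates $(p,q)\mapsto(p,q-jp)$, it satisfies the inequality exactly if $j\in[q-k+1,\,q+k-1]$. Any two such cycles share at least $|q-q'|$ vertices, so $|q-q'|\le\min(k,k')\le k+k'-2$. The intervals therefore intersect pairwise, and some integer $j$ lies in all of them. Now (a) applies. \qed
\end{proof}

On the Klein bottle there is no slant to remove, and the criteria are simpler.

\begin{theorem}\label{thm:klein}
Let $G$ be drawn on $\K$.
\begin{enumerate}
\item[(a)] If $G$ is cellular, then the drawing of $Q(G)$ is realized by a tessellation representation if and only if every edge of $G$ lies on a cycle with $q\ne0$.
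\item[(b)] The drawing of $G$ is realized by a visibility representation if and only if no loop has $q=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) In a tessellation representation, each face of $Q(G)$ is a rectangle and corresponds to an edge of $G$. Direct these edges upward. The widths of the rectangles form a positive circulation, so every edge lies on a directed cycle, and this cycle has $q>0$.

Conversely, start with a single vertex $H$. While $H\ne G$, take an edge outside $H$ that is incident to $H$, and a cycle with $q\ne0$ through it. Follow the cycle from $H$ along this edge until it returns to $H$. This gives an ear to which Lemma~\ref{lem:ear} applies. We end with good heights for $G$ and apply Lemma~\ref{lem:tile}.

(b) A loop drawn as a vertical segment has $q\ne0$. For the converse, make $G$ cellular by adding paths. In each face, add one new vertex for every edge of the boundary walk and join it to both ends of that edge. Then connect these new vertices in a cycle. Call the result $G^+$.

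The non-loop edges of $G^+$ that lie in or on one face of $G$ belong to a single block. If $G$ has no loop, then $G^+$ is therefore one block, and being cellular it has a cycle with $q\ne0$. Otherwise, since the dual of $G$ is connected, each block is a loop or contains a 2-cycle that was added next to a loop. So in all cases every block has a cycle $Z$ with $q(Z)\ne0$.

Any edge of the block outside $Z$ lies on an open ear of $Z$. The two cycles formed by this ear and $Z$ cannot both have $q=0$. Hence (a) applies to $G^+$. Draw each edge of $G$ as the vertical midline of its rectangle, shorten the vertex-segments slightly, and delete everything else. \qed
\end{proof}

\subsection{Run-time}\label{sec:time}

If the rectangle may be chosen freely, a seed can be found by a few applications of Menger's theorem.

\begin{lemma}\label{lem:fast}
Every map $G$ on $\T$ has a seed after a suitable change of coordinates. Both can be found in linear time.
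\end{lemma}
\begin{proof}
Consider an annulus bounded by cycles of $G$, cut open so that its boundaries are disjoint. A \emph{crossing} is a path that joins the two boundaries and meets them only in its ends. For each boundary, add a vertex adjacent to all of its vertices. This gives a plane graph whose faces are bounded by cycles, so it is 2-connected. Hence there are two disjoint crossings, and augmenting paths find them in linear time. If we augment from a given crossing, its two ends remain among the four ends. Ends on opposite boundaries may be the same vertex of $G$. We call a crossing \emph{closed} if this happens for its own two ends.

Cut $\T$ along a non-contractible cycle $C$. Take disjoint crossings $R_1,R_2$, where $R_i$ runs from $l_i$ on one boundary to $r_i$ on the other.

\smallskip\noindent\emph{Case 1: Neither crossing is closed, and the pairs $\{l_1,r_1\}$, $\{l_2,r_2\}$ do not alternate on $C$.} (Pairs that share a vertex do not alternate.) Then $C$ has edge-disjoint subpaths $C_1,C_2$, where $C_i$ joins $l_i$ and $r_i$. Each cycle $R_i\cup C_i$ crosses $C$ once. The two cycles do not cross each other, since at a common vertex they use different edges and different sides of $C$. So in suitable coordinates both have class $\pm(1,0)$, and $q(C)=1$.

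Choose heights that rise along $C$. Then $R_i$ has the same total rise as $C_i$, and we let it rise in the same direction. Replacing none, one or both of the $C_i$ by $R_i$ gives four directed cycles with $q=1$. Their $p$-values are three consecutive integers. A change of coordinates $(p,q)\mapsto(p-jq,q)$ turns these into $-1,0,1$, and we have a seed.

\smallskip\noindent\emph{Case 2: We know two disjoint non-contractible cycles $D_1,D_2$.} This includes the case that a crossing, say $R_1$, is closed, because $R_2$ can then be closed up within $C-l_1$. The cycles cut $\T$ into two annuli. Take two disjoint crossings in each.

Suppose that a crossing of one annulus is disjoint in $G$ from a crossing of the other. Join them into a cycle by one subpath of $D_1$ and one of $D_2$. Case~1 applies to this cycle and the remaining subpaths of $D_1$ and $D_2$.

Otherwise each crossing shares one end with each crossing of the other annulus. Concatenate them at their common ends on $D_2$. This gives two disjoint crossings for the cycle $D_1$. They are not closed and have the same pair of ends, so Case~1 applies.

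\smallskip\noindent\emph{Case 3: The ends are distinct and occur on $C$ in the order $l_1,l_2,r_1,r_2$.} Write $C[\cdot,\cdot]$ for subpaths in this direction, and put
\[ U=C[l_2,r_1],\qquad D=R_1\cup C[l_1,r_1],\qquad D'=R_2\cup C[l_2,r_2]. \]
The cycles $D,D'$ intersect in $U$, and their remaining edges form a cycle $F$ that bounds a disc. The other face of $\Theta=D\cup D'$ is an annulus $A$ bounded by $D$ and $D'$, and $C[r_2,l_1]$ is a crossing of $A$. Augment it to disjoint crossings $S_1,S_2$, where $S_i$ runs from $u_i\in D$ to $u_i'\in D'$.

Suppose first that one of them, say $S_1$, has both ends outside $U$. If $S_2$ is closed, close up $S_1$ within $F-u_2$ and use Case~2. Otherwise choose coordinates in which $D$ and $D'$ have class $(0,1)$. Choose heights on $\Theta$ that rise along both cycles, such that $u_1$ and $u_1'$ agree modulo 1 and no other two vertices do. A Dehn twist inside $A$ changes the total rise of each crossing by 1 and leaves $\Theta$ alone. So we may assume that $S_1$ has total rise zero. The total rise of $S_2$ is not an integer. Move $y(u_1)$ slightly so that the two total rises have opposite signs. Then $S_1$ and $S_2$ can be made to rise in opposite directions across $A$. Closing them up in the strongly connected graph $\Theta$ gives a seed.

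Now suppose that each $S_i$ has an end on $U$. The vertices $l_1$ and $r_2$ are ends and lie outside $U$. So after renumbering, $u_1=l_1$, $u_2'=r_2$ and $u_1',u_2\in U$. Choose an end $\alpha\ne u_2$ of $U$ such that $u_2$ is not strictly between $\alpha$ and $u_1'$ on $U$. Extend $S_1$ from $u_1$ to $\alpha$ along the part of $D$ outside $U$. The extended path and $S_2$ are disjoint crossings of the annulus obtained by cutting $\T$ along $D'$. Their ends do not alternate on $D'$, so Case~1 or Case~2 applies.

In total we compute at most four pairs of crossings. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lin}]
Part (a) follows from (b) by Lemma~\ref{lem:quad}. Part (c) follows from (a) by subdividing and trimming as in the proof of Theorem~\ref{thm:vis}, since subdividing a loopless graph gives a simple one.

So let $G$ be a map. Compute the numbers $q(e)$, and on $\T$ also $p(e)$, from a tree-cotree decomposition \cite{Epp03}. On $\T$, let $H$ be the union of the two cycles from Lemma~\ref{lem:fast}. On $\K$, let $H$ be a fundamental cycle with $q\ne0$, with heights rising along it.

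Since $G$ is 2-connected, it has an open ear decomposition that starts with an edge of $H$, and this can be found in linear time \cite{ET76}. Splitting its ears at the vertices of $H$, and dropping the edges of $H$, gives a sequence of open ears from $H$ to $G$. Add them using Lemma~\ref{lem:ear}. We store the integer part of each height explicitly. The fractional parts are kept only as a sorted list, with constant-time insertions and comparisons \cite{DS87}. Each ear needs one comparison, and its inner vertices are inserted directly after its first vertex.

It remains to implement Lemma~\ref{lem:tile}. Fix an out-tree and an in-tree with a common root. Each edge extends through the two trees to a directed closed walk. Let $w$ be the sum of these walks, which can be computed by counting in subtrees. On $\T$, replace $w$ by $|p(Z)|\,w+|p(w)|\,Z$, where $Z\in\{Z_+,Z_-\}$ is chosen so that the $p$-values cancel. Compute $x$ along a dual spanning tree, with $q(w)$ as the width of the rectangle. All numbers are integers of polynomial size, and each step takes linear time. \qed
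\end{proof}

\subsection{Grid-Size}

A small perturbation of $x$ keeps $w$ positive, so we may break ties between faces arbitrarily. We then replace the coordinates by their ranks, using radix sort. This is a monotone reparametrization of the two axes. On $\T$, the tessellation of a map therefore uses $m-n$ columns and $n$ rows. On $\K$ we rank the values $\pm x$ together, which gives $2(m-n)$ columns and $n$ rows.

Drawing each edge half a unit to the right of the left side of its rectangle gives, on $\T$, a visibility representation of grid-size $(m-n)\times n$. This is the bound of \cite{Bie22}, now obtained in linear time.

\section{Other Drawing Styles}\label{sec:other}

We return to the two conjectures in \cite{Bie22}. The first asks for a tessellation representation on $\T$ of every loopless toroidal graph; it was known when all faces are triangles. The second asks for a grid contact representation on $\T$ of every bipartite toroidal graph.

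Theorem~\ref{thm:lin}(a) proves the second conjecture for simple graphs. It also proves the first if one contact is required for each incident vertex-face pair, since these pairs form a simple bipartite toroidal graph. If one contact is required for each angle, as in our definition, then Theorem~\ref{thm:lin}(b) proves the first conjecture for all maps. For other embeddings it can fail, even if the graph is simple and its universal cover is 3-connected.

\begin{proposition}
There is a cellular embedding of $K_4$ on the torus whose angle graph has no grid contact representation on $\T$, embedding-preserving or not.
\end{proposition}
\begin{proof}
Let a 4-cycle bound a disc. Route one diagonal horizontally and the other vertically around the torus. The faces are a quadrilateral and an octagon, and every vertex has two angles in the octagon. By Lemma~\ref{lem:nec}, each of the four resulting 2-cycles uses both ends of one of its segments. The octagon's segment can provide its ends for only one of them. So three vertex-segments have both ends on the octagon's segment. Their contacts with the quadrilateral's segment must all be ends of that segment, which has only two. \qed
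\end{proof}

This angle graph also refutes the second conjecture if parallel edges are allowed. Theorem~\ref{thm:main} identifies all embeddings that fail, and its conditions can be tested in polynomial time. Condition (C2) is immediate, and (C1) says that the two weightings in the proof of Lemma~\ref{lem:diag} have no negative cycle. If the rectangle is not prescribed, then a simple graph always has a representation. Otherwise some 2-cycle must be given class $\pm(1,0)$ or $\pm(0,1)$. Up to reflections this leaves one integer shear parameter. Either it does not affect any class, or (C1) leaves only linearly many values to try.

Our linear-time algorithm does not cover these general instances, and we leave the following open.

\begin{question}
Can the representations in Theorems~\ref{thm:main} and~\ref{thm:vis} be found in linear time when the rectangle is prescribed, or when $B$ has 2-cycles or $G$ has loops?
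\end{question}

The questions in \cite{Bie22} about intersection representations of non-bipartite toroidal graphs by segments or L-shapes also remain open.

\end{document}
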